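\documentclass{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ent}{\mathrm{ent}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cart}{\mathbin{\square}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title{The unavoidable minors of graphs of large entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Entanglement is a graph parameter, defined by a cops-and-robber game, that originates in the study of the modal $\mu$-calculus. On undirected graphs it is monotone under minors, but its obstructions have been described only for entanglement at most two.

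We determine which classes of undirected graphs have bounded entanglement. They are the classes that exclude, as minors, some outerplanar graph and the Cartesian product of some tree with an edge. The bounds are polynomial. We define two graphs $L_h$ and $M_h$, each of entanglement at least $\lfloor h/2\rfloor$, and prove that a graph of treewidth $t$ with neither of them as a minor has entanglement $\Oh(t^2h)$.

The proof rests on a strategy for the cops along an arbitrarily long chain of small separators. This strategy also shows that graphs of pathwidth $p$ have entanglement at most $p^2+p+1$, which is optimal up to a factor of $2+o(1)$.
\end{abstract}

\section{Introduction}

The \emph{entanglement} $\ent(G)$ of a graph $G$ is the least number of cops that win the following game. The robber picks a starting vertex, while the cops wait outside the graph. In every round the cops either do nothing or fly one of them to the robber's current vertex. The robber must then move along an edge to a vertex without a cop. He loses if he cannot move, and wins if the play is infinite.

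Berwanger and Gr\"adel~\cite{BG} introduced the parameter for directed and undirected graphs, and proved that parity games of bounded entanglement are solvable in polynomial time. Entanglement also measures how many fixed-point variables are needed to describe a transition system, and it is a main tool in the proof that the variable hierarchy of the $\mu$-calculus is strict~\cite{BGL}. We refer to~\cite{BGKR} for more background. All graphs in this paper are finite, simple, and undirected.

Unlike the cops in the game for treewidth, these cops cannot occupy a separator when they wish. They have to wait until the robber has visited all of its vertices. An $n$-vertex graph of treewidth $t$ has entanglement $\Oh(t\log n)$, and examples of treewidth two, built from two copies of a binary tree, show that no bound in terms of $t$ alone exists~\cite{BG,BGKR}. Martinsson, Meier, Schnider, and Steger~\cite{MMSS} proved that some cubic graphs need linearly many cops, whereas six cops suffice on every M\"obius ladder.

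The problem of describing the graphs of entanglement at most $k$ has been studied for small $k$. Belkhir and Santocanale~\cite{BS} solved it for $k=2$, and Belkhir~\cite{Bel3} gave necessary conditions for $k=3$. For general $k$ the following is known.

\begin{theorem}[\cite{Bel}]\label{thm:minor}
If $H$ is a minor of $G$, then $\ent(H)\le\ent(G)$.
\end{theorem}

Hence, for every $k$, finitely many excluded minors characterize entanglement at most $k$. Belkhir~\cite{Bel} observes that they are numerous, and names a compact representation of them as the main challenge. Treewidth, pathwidth, and treedepth have compact descriptions of an approximate kind, by grids, binary trees, and paths. To our knowledge, no such description was known for entanglement, with any bounds.

\paragraph*{Our results.}
We give such a description by two families of graphs. Let $T_h$ be the complete binary tree whose nodes are the binary words of length at most $h$, with the empty word $\eps$ as its root. The graphs $L_h$ and $M_h$ both have, for every node $u$ of $T_h$, two vertices $s_u,t_u$ joined by an edge, called a \emph{rung}. For every node $u$ that is not a leaf, in addition,
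\begin{itemize}
\item $L_h$ has the edges $s_us_{u0}$, $s_us_{u1}$, $t_ut_{u0}$, $t_ut_{u1}$;
\item $M_h$ has the edges $s_us_{u0}$, $t_{u0}s_{u1}$, $t_{u1}t_u$.
\end{itemize}
Thus $L_h$ is the Cartesian product $T_h\cart K_2$, and $M_h$ is an outerplanar graph made of hexagons glued along rungs in the shape of a binary tree.

\begin{theorem}\label{thm:main}
If neither $L_h$ nor $M_h$ is a minor of $G$, then
\[ \ent(G)\le(4h+1)\,(\tw(G)+3)^2+3. \]
\end{theorem}

Treewidth and each of the two families do force large entanglement.

\begin{theorem}\label{thm:lower}
Every graph $G$ satisfies $\ent(G)\ge\tw(G)$. If $L_h$ or $M_h$ is a minor of $G$, then $\ent(G)\ge\lfloor h/2\rfloor$.
\end{theorem}

The inequality for treewidth is standard, and the graphs $L_h$ are close relatives of the examples from~\cite{BG,BGKR}. The main point is that, once the outerplanar graphs are added, the list is complete.

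\begin{corollary}\label{cor:classes}
A class of graphs has bounded entanglement if and only if there are an outerplanar graph $H$ and a tree $T$ such that no graph in the class has $H$ or $T\cart K_2$ as a minor. The bound is polynomial in $|V(H)|+|V(T)|$, and neither exclusion can be omitted.
\end{corollary}

For comparison, the unavoidable minors of $2$-connected graphs of large pathwidth are the outerplanar graphs and the apex-forests~\cite{DT,HJMW}. Apex-forests have bounded entanglement, so entanglement is not governed by the pathwidth of the blocks.

The part of the proof that concerns the game is contained in the following lemma. Its bound does not depend on the length of the chain.

\begin{lemma}\label{lem:chain}
Let $R_1\subseteq\dots\subseteq R_m$ be sets of vertices of $G$ with $|N(R_i)|\le w$ for all $i$, and let $Y=\bigcup_iN(R_i)$. Then
\[ \ent(G)\le\max\{1,\ent(G-Y)\}+w(w+1). \]
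\end{lemma}

Together with a matching construction, it determines the order of growth of entanglement in terms of pathwidth.

\begin{theorem}\label{thm:pw}
Every graph of pathwidth at most $p$ has entanglement at most $p^2+p+1$. For every $p\ge1$, some graph of pathwidth at most $p$ has entanglement at least $(p^2+p)/2$.
\end{theorem}

Theorem~\ref{thm:main} has the form of the excluded-minor approximation of treedepth by Kawarabayashi and Rossman~\cite{KR}. Its inductive scheme is that of Czerwi\'nski, Nadara, and Pilipczuk~\cite{CNP}: two disjoint obstructions of maximum order would combine into a larger one, so one bag of a tree decomposition meets all of them. In our setting two disjoint obstructions may fail to combine because one lies behind the other, and a bag has to be replaced by a chain of separators. Groenland, Joret, Nadara, and Walczak~\cite{GJNW} deal with a similar phenomenon for pathwidth. The alternation between deleting vertices and passing to blocks appears in the work of Huynh et al.~\cite{ladder} on ladders. The way the cops advance two blocked cuts in Lemma~\ref{lem:chain} extends the strategy for M\"obius ladders from~\cite{MMSS}.

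\medskip

Section~\ref{sec:prelim} collects basic facts. We prove Lemma~\ref{lem:chain} in Section~\ref{sec:chain}, construct the chains to which it is applied in Section~\ref{sec:hit}, and deduce Theorem~\ref{thm:main} in Section~\ref{sec:main}. Section~\ref{sec:lower} contains the proofs of Theorem~\ref{thm:lower} and Corollary~\ref{cor:classes}, and Section~\ref{sec:example} gives the construction for Theorem~\ref{thm:pw}.

\section{Preliminaries}\label{sec:prelim}

We write $N(R)$ for the set of vertices outside $R$ with a neighbor in $R$, and we often identify a subgraph with its vertex set. An \emph{$A$--$B$ path} has only its first vertex in $A$ and only its last vertex in $B$; it may be a single vertex. A set \emph{separates} $A$ from $B$ if it meets every $A$--$B$ path. Other terminology follows~\cite{Diestel}.

\paragraph*{The game.}
We allow the cops to leave the graph. That is, if the robber is at $v$ and $k$ cops occupy a set $C$, they may move to any $C'\subseteq C\cup\{v\}$ with $|C'|\le k$. This does not change the entanglement, since cops obeying the original rules can maintain a superset of $C'$; see~\cite{Bel}. Strategies of several teams of cops can be run simultaneously by occupying the union of the sets they prescribe.

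A path with at least one edge is \emph{free} if it starts at the robber's vertex and none of its other vertices is occupied. Cops land only on the robber's vertex, so he can always follow a free path to its end.

The entanglement of a graph is the maximum over its components. We need two more elementary bounds.

\begin{lemma}\label{lem:basic}
For every $X\subseteq V(G)$ we have $\ent(G)\le\ent(G-X)+|X|$. If every block of $G$ has entanglement at most $k$, then $\ent(G)\le k+2$.
\end{lemma}
\begin{proof}
For the first bound, the cops play a winning strategy for $G-X$. Whenever the robber visits a vertex of $X$, they occupy it permanently, and they restart the strategy when he is back in $G-X$. This happens at most $|X|$ times.

For the second bound, one extra cop lands on the robber's vertex in every round. When the robber makes his first move, along an edge $vv'$ of a block $B$, a second extra cop stays on $v$, which we call the \emph{anchor}. The other $k$ cops start a winning strategy for $B$. Whenever the robber leaves the current block along an edge $uu'$ of another block, $u$ replaces the anchor and the $k$ cops start a winning strategy for the new block. Each such change strictly shrinks the component of $G$ minus the anchor that contains the robber. So there are finitely many changes, and the robber is caught.
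\end{proof}

\paragraph*{Decompositions and disjoint paths.}
Given a tree decomposition of $G$, the \emph{trace} of a connected subgraph $B$ is the subtree formed by the nodes whose bags meet $B$. The Helly property of subtrees and the separation property of tree decompositions give the following.

\begin{lemma}\label{lem:trace}
Fix a tree decomposition with bags of size at most $w$. If some connected subgraphs have pairwise intersecting traces, then one bag meets all of them. If $B$ and $B'$ have disjoint traces, then they are disjoint and are separated by a set of at most $w$ vertices that avoids both.
\end{lemma}

\begin{lemma}\label{lem:menger}
Let $A,B$ be sets of at least two vertices each in a $2$-connected graph. Then there are two disjoint $A$--$B$ paths. If some $A$--$B$ path ends at $u$, they can be chosen so that one of them ends at $u$.
\end{lemma}
\begin{proof}
The first statement follows from Menger's theorem. If neither path ends at $u$, follow the given path backwards from $u$. If it meets one of the two paths, reroute the first one it meets. Otherwise use it in place of either of them.
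\end{proof}

\section{Catching the robber along a chain of separators}\label{sec:chain}

We now prove Lemma~\ref{lem:chain}. Put $e=\max\{1,\ent(G-Y)\}$, $R_0=\emptyset$, $R_{m+1}=V(G)$, and $Y_i=N(R_i)$, so that $Y_0=Y_{m+1}=\emptyset$. For $\ell<r$ let
\[ U(\ell,r)=R_r\setminus(R_\ell\cup Y_\ell). \]
These sets have two properties.
\begin{enumerate}
\item[(U1)] $N(U(\ell,r))\subseteq Y_\ell\cup Y_r$.
\item[(U2)] If $Y_i$ meets $U(\ell,r)$, then $\ell<i<r$ and $U(\ell,r)\subseteq U(\ell,i)\cup Y_i\cup U(i,r)$.
\end{enumerate}
Both inclusions are immediate from the definition. The inequalities hold because $Y_i\subseteq R_\ell\cup Y_\ell$ for $i\le\ell$, and $Y_i\cap R_r=\emptyset$ for $i\ge r$.

The cops cannot choose which separator to occupy, but they can force the robber to visit many vertices of some separator.

\begin{claim}\label{cl:load}
For every $j\ge1$ there is a strategy $\Pi_j$ for $e+j(j-1)$ cops with the following property. From any starting vertex of the robber, after finitely many rounds either he is caught, or $\Pi_j$ stops just after a move of the cops and returns an index $i$ and a set $K\subseteq Y_i$ of $j$ occupied vertices that includes the robber's vertex.
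\end{claim}
\begin{proof}
The strategy $\Pi_1$ follows a winning strategy for $G-Y$ as long as the robber is outside $Y$. When he stands on a vertex of some $Y_i$, it occupies that vertex and stops.

The strategy $\Pi_{j+1}$ maintains indices $\ell<r$ such that the robber is in $U(\ell,r)$, and it keeps cops on two sets $K_\ell\subseteq Y_\ell$ and $K_r\subseteq Y_r$. These sets have $j$ elements each, except that $K_0=K_{m+1}=\emptyset$. Initially $\ell=0$ and $r=m+1$. The remaining cops run $\Pi_j$, so in total at most $e+j(j-1)+2j=e+(j+1)j$ cops are used.

Suppose that at any time the robber moves to a vertex $v\in Y_\ell$. Then $\ell\ne0$, and $v\notin K_\ell$ because $K_\ell$ is occupied. The cops occupy $K_\ell\cup\{v\}$, return this set with the index $\ell$, and stop. They act in the same way if he moves to $Y_r$. By (U1), the robber stays in $U(\ell,r)$ until one of these events occurs.

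Suppose instead that $\Pi_j$ returns $i$ and $K$. The robber is in $Y_i\cap U(\ell,r)$, so $\ell<i<r$ by (U2). Consider his next move, to a vertex $v\in U(\ell,r)$. If $v\in Y_i$, the cops occupy and return $K\cup\{v\}$. Otherwise $v$ lies in $U(\ell,i)$ or in $U(i,r)$. They put $K_i=K$, replace $r$ or $\ell$ by $i$ accordingly, withdraw the cops that are no longer needed, and restart $\Pi_j$. Every restart decreases $r-\ell$, so the process is finite.
\end{proof}

No set $Y_i$ has $w+1$ vertices, so $\Pi_{w+1}$ catches the robber. It uses $e+w(w+1)$ cops, which proves Lemma~\ref{lem:chain}.

\medskip

The upper bound in Theorem~\ref{thm:pw} follows at once. Pathwidth equals the vertex separation number~\cite{Kinnersley}. Hence the vertices of a graph of pathwidth at most $p$ can be ordered so that every prefix $R_i$ satisfies $|N(R_i)|\le p$. The later endpoint of each edge belongs to $Y$, so $G-Y$ has no edges, and Lemma~\ref{lem:chain} gives $\ent(G)\le p^2+p+1$.

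\section{Families of separating subgraphs}\label{sec:hit}

Throughout this section $G$ is a connected graph with a fixed tree decomposition whose bags have size at most $w$. We first show that connected subgraphs separating two given vertices can be hit along a chain of small separators.

\begin{lemma}\label{lem:separating}
Let $p,q$ be distinct vertices, and let $\F$ be a family of connected subgraphs of $G-\{p,q\}$, each separating $p$ from $q$. Then there are sets $R_1\subseteq\dots\subseteq R_m$ with $|N(R_i)|\le w$ such that, for every component $D$ of $G-\bigcup_iN(R_i)$, one bag meets all members of $\F$ contained in $D$.
\end{lemma}
\begin{proof}
Let $Z\subseteq V(G)\setminus\{p,q\}$ be an inclusion-wise minimal set separating $p$ from $q$, and let $R$ and $R^*$ be the components of $G-Z$ containing $p$ and $q$. By minimality, $N(R)=N(R^*)=Z$. Call $R$ \emph{tight} if it arises in this way with $|Z|\le w$. Take a maximal, possibly empty, chain $R_1\subsetneq\dots\subsetneq R_m$ of tight sets, and put $R_0=\emptyset$ and $R_{m+1}=V(G)$.

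Let $D$ be a component as in the statement. It is contained in or disjoint from each $R_i$, so $D\subseteq R_{i+1}\setminus R_i$ for some $0\le i\le m$. By Lemma~\ref{lem:trace}, it suffices to rule out two members $B,B'\subseteq D$ with disjoint traces. Suppose they exist, and let $X$ be a set of at most $w$ vertices that avoids and separates them.

Let $K_p$ and $K_q$ be the components of $G-(B\cup B')$ containing $p$ and $q$. They are distinct, and each has a neighbor in $B\cup B'$. They cannot both have a neighbor in $B$, as this would give a $p$--$q$ path avoiding $B'$. Likewise, they cannot both have a neighbor in $B'$. We may therefore assume that $N(K_p)\subseteq B$ and $N(K_q)\subseteq B'$.

The sets $W=K_p\cup B$ and $W'=K_q\cup B'$ are connected and disjoint. Every $W$--$W'$ path starts in $B$ and ends in $B'$, so it has an inner vertex in $X$. Hence $X\setminus(W\cup W')$ separates $p$ from $q$. A minimal subset with this property defines a tight set $R$ with $W\subseteq R$ and $W'\subseteq R^*$.

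We compare $R$ with the chain. If $i>0$, then $R_i$ is connected, contains $p$, and avoids $D$, so $R_i\subseteq K_p\subseteq R$. If $i<m$, then in the same way $R_{i+1}^*\subseteq K_q\subseteq R^*$. In that case $R$ avoids $N(R_{i+1}^*)=N(R_{i+1})$, and so $R\subseteq R_{i+1}$. Thus $R_i\subseteq R\subseteq R_{i+1}$ in all cases. Both inclusions are strict, because $R$ contains $B$ and avoids $B'$. This contradicts the maximality of the chain.
\end{proof}

We will also meet families whose members are only known to separate a fixed set from one another. Deleting two bags reduces them to the previous case.

\begin{lemma}\label{lem:target}
Let $s,t$ be distinct vertices, and let $\F$ be a family of connected subgraphs of $G-\{s,t\}$. Assume that, of every two disjoint members, one separates $\{s,t\}$ from the other. Then there are a set $X$ of at most $2w$ vertices and a vertex $q\ne s$ such that every member avoiding $X$ also avoids $q$ and separates $s$ from $q$.
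\end{lemma}
\begin{proof}
Write $B<B'$ if $B$ and $B'$ are disjoint and $B$ separates $\{s,t\}$ from $B'$. This relation is transitive. Indeed, let $B<B'<B''$. An $\{s,t\}$--$B'$ path meets $B$ before it meets $B'$, so every vertex of $B$ is reachable from $\{s,t\}$ in $G-B'$. No vertex of $B''$ is, so $B$ and $B''$ are disjoint. Moreover, every $\{s,t\}$--$B''$ path meets $B'$, and hence meets $B$.

Write $B\ll B'$ if $B<B'$ and the two traces are disjoint. By assumption, any two members with disjoint traces are related by $\ll$ in one direction. Define
\begin{align*}
\F_0&=\{B\in\F:\text{ there is no }B'\in\F\text{ with }B\ll B'\},\\
\F_1&=\{B\in\F\setminus\F_0:\text{ every }B'\in\F\text{ with }B\ll B'\text{ belongs to }\F_0\}.
\end{align*}
No two members of $\F_0$ are related by $\ll$, so their traces pairwise intersect and one bag meets all of them. The same holds for $\F_1$. Let $X$ be the union of these two bags.

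If $\F=\F_0$, no member avoids $X$ and we take $q=t$. Otherwise let $B$ be a $<$-maximal member of $\F\setminus\F_0$. Then $B\in\F_1$, and $B\ll B'$ for some $B'\in\F_0$. Let $q$ be any vertex of $B'$. It suffices to prove that $C<B'$ for every member $C\notin\F_0\cup\F_1$.

For such a $C$ there is $C'\notin\F_0$ with $C\ll C'$. If the traces of $C$ and $C'$ both met the traces of $B$ and $B'$, they would both contain the path of the tree between the latter two, and so they would intersect. Hence some $C''\in\{C,C'\}$ and some $B''\in\{B,B'\}$ have disjoint traces. We cannot have $B''\ll C''$, because $B''\in\F_0\cup\F_1$ and $C''\notin\F_0$. Thus $C''\ll B''$, and transitivity gives $C<B'$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We build the two minors with prescribed roots. A \emph{two-terminal graph} is a graph $H$ with an ordered pair of distinct vertices, its terminals. An \emph{$(s,t)$-model} of $H$ in $G$ is a minor model in which the branch set of the first terminal contains $s$ and that of the second contains $t$.

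The terminals of $L_h$ and $M_h$ are $s_\eps,t_\eps$. Let $M_h^-$ be $M_h$ without the rung $s_\eps t_\eps$. For a graph $H$ with terminals $x,y$, let $\widehat H$ be obtained by adding new terminals $x',y'$ and the edges $x'x$, $y'y$, $x'y'$. The definitions give the following.
\begin{enumerate}
\item[(R1)] $L_{h+1}$ arises from two copies of $\widehat{L_h}$ by identifying corresponding terminals.
\item[(R2)] $M_{h+1}^-$ consists of an edge, a copy of $M_h$, an edge, a copy of $M_h$, and an edge, joined in series.
\item[(R3)] Contracting $x'x$ and $y'y$ turns $\widehat{L_h}$ into $L_h$, and turns $\widehat{M_h^-}$ into $M_h$.
\end{enumerate}

\begin{definition}
Let $n\ge0$. A $2$-connected graph is \emph{$2n$-rich} if, for all distinct vertices $s,t$ and all $a,b\ge0$ with $a+b=n$, it has an $(s,t)$-model of $L_a$ or of $M_b^-$. It is \emph{$(2n+1)$-rich} if, for all such $s,t,a,b$, it has an $(s,t)$-model of $\widehat{L_a}$ or of $M_b$.
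\end{definition}

Every $2$-connected graph is $0$-rich, since $M_0^-$ consists of two isolated vertices. In the next three lemmas, $G$ is $2$-connected and $s,t$ are distinct vertices of $G$.

\begin{lemma}\label{lem:odd}
Let $B$ be a $2n$-rich subgraph of $G-\{s,t\}$ that does not separate $s$ from $t$, and let $a+b=n$. Then $G$ has an $(s,t)$-model of $\widehat{L_a}$ or of $M_b$.
\end{lemma}
\begin{proof}
Take disjoint $\{s,t\}$--$B$ paths $P_s$ and $P_t$, from $s$ to $s'$ and from $t$ to $t'$. Since $s$ and $t$ lie in one component of $G-B$, this graph contains a $(P_s-s')$--$(P_t-t')$ path $Q$. Use $P_s-s'$ together with the interior of $Q$ as one new branch set, and $P_t-t'$ as another. This extends any $(s',t')$-model of a graph $H$ in $B$ to an $(s,t)$-model of $\widehat H$. We can take $H$ to be $L_a$ or $M_b^-$, and we conclude by (R3).
\end{proof}

For the other parity we join two subgraphs, either in parallel or in series.

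\begin{lemma}\label{lem:junction}
Let $B_0,B_1$ be disjoint connected subgraphs of $G-\{s,t\}$ with at least two vertices each, neither of which separates $\{s,t\}$ from the other. Then, possibly after exchanging $B_0$ and $B_1$, there are distinct vertices $x_i,y_i\in B_i$ for $i=0,1$ and one of the following, using no other vertex of $B_0\cup B_1$:
\begin{enumerate}
\item[(P)] two disjoint connected subgraphs, one containing $s,x_0,x_1$ and the other containing $t,y_0,y_1$;
\item[(S)] three disjoint paths, from $s$ to $x_0$, from $y_0$ to $x_1$, and from $y_1$ to $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Contract $B_1$ to a vertex $z$. In the resulting graph no single vertex separates $\{s,t\}$ from $B_0$. This holds for $z$ by assumption, and for every other vertex because $G$ is $2$-connected. By Menger's theorem, $G$ has disjoint $\{s,t\}$--$B_0$ paths $P_s$ and $P_t$, starting at $s$ and $t$, at most one of which meets $B_1$. The conclusion is symmetric in $s$ and $t$, so assume that $P_t$ avoids $B_1$.

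If $P_s$ has at least two vertices in $B_1$, remove its segment strictly between the first and the last of them. The two remaining parts and $P_t$ give (S).

Assume now that $P_s$ has at most one vertex in $B_1$, and let $H=P_s\cup P_t\cup B_0$. There is a $B_1$--$H$ path ending at a vertex $u\notin B_0$. If $P_s$ meets $B_1$, it is the one-vertex path at their intersection. Otherwise it is an initial segment of a $B_1$--$\{s,t\}$ path avoiding $B_0$. By Lemma~\ref{lem:menger}, there are disjoint $B_1$--$H$ paths $Q$ and $Q'$, ending at $u$ and at some vertex $u'$. Let $P$ be the one of $P_s,P_t$ that contains $u$, and let $P'$ be the other. Then $P'$ avoids $B_1$. There are three cases.
\begin{itemize}
\item If $u'\in P'$, then $P\cup Q$ and $P'\cup Q'$ give (P).
\item If $u'\in P$, remove the segment of $P$ strictly between $u$ and $u'$, and extend the two remaining parts by $Q$ and $Q'$. Together with $P'$ they give (S).
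\item Otherwise $u'$ is a vertex of $B_0$ outside $P\cup P'$. Extend the initial segment of $P$ ending at $u$ by $Q$. Together with $Q'$ and $P'$ it gives (S).\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:even}
Let $B_0,B_1$ be disjoint $(2n+1)$-rich subgraphs of $G-\{s,t\}$, neither of which separates $\{s,t\}$ from the other, and let $a+b=n+1$. Then $G$ has an $(s,t)$-model of $L_a$ or of $M_b^-$.
\end{lemma}
\begin{proof}
Models of $L_0$ and $M_0^-$ always exist, so let $a,b\ge1$, and apply Lemma~\ref{lem:junction}. In both outcomes, every $(x_i,y_i)$-model in $B_i$ extends to an $(s,t)$-model of the same graph. In outcome (P) we add the two connected subgraphs to the branch sets of the terminals. In outcome (S) we add one of the paths to one terminal, and the other two paths together with $B_{1-i}$ to the other terminal.

In outcome (P), use the richness of $B_0$ and $B_1$ with the pair $(a-1,b)$. If one of them has an $(x_i,y_i)$-model of $M_b$, we extend it and are done. Otherwise both have models of $\widehat{L_{a-1}}$, and (R1) gives an $(s,t)$-model of $L_a$.

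In outcome (S), use the pair $(a,b-1)$. If one of them has an $(x_i,y_i)$-model of $\widehat{L_a}$, we extend it and are done by (R3). Otherwise both have models of $M_{b-1}$, and (R2) gives an $(s,t)$-model of $M_b^-$.
\end{proof}

A $(4h+1)$-rich graph has $L_h$ or $M_h$ as a minor, as we see by taking $a=b=h$. So Theorem~\ref{thm:main} is the case $r=4h+1$, $w=\tw(G)+1$ of the following statement.

\begin{theorem}\label{thm:rich}
If $\tw(G)<w$ and $G$ has no $r$-rich subgraph, then $\ent(G)\le f(r):=r(w+2)^2+3$.
\end{theorem}
\begin{proof}
We use induction on $r$. If $r=0$, then $G$ is a forest, its blocks have entanglement at most $1$, and Lemma~\ref{lem:basic} applies.

Let $r\ge1$. By Lemma~\ref{lem:basic}, it is enough to prove $\ent(G)\le f(r)-2$ when $G$ is $2$-connected. Choose $s,t,a,b$ witnessing that $G$ is not $r$-rich, and let $\F$ be the family of all $(r-1)$-rich subgraphs of $G-\{s,t\}$.

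We claim that there are a set $X$ of at most $2w$ vertices and a vertex $q\ne s$ such that every member of $\F$ avoiding $X$ avoids $q$ and separates $s$ from $q$. If $r$ is odd, Lemma~\ref{lem:odd} shows that $X=\emptyset$ and $q=t$ work. If $r$ is even, Lemma~\ref{lem:even} shows that $\F$ satisfies the assumption of Lemma~\ref{lem:target}, which provides $X$ and $q$.

Apply Lemma~\ref{lem:separating} to $s$, $q$, and the members avoiding $X$. We obtain a chain $R_1\subseteq\dots\subseteq R_m$. Let $D$ be a component of $G-\bigcup_iN(R_i)$. Deleting $s$, $t$, $X$, and one bag from $D$ leaves no $(r-1)$-rich subgraph. By induction and Lemma~\ref{lem:basic},
\[ \ent(D)\le f(r-1)+3w+2. \]
Lemma~\ref{lem:chain} now gives
\[ \ent(G)\le f(r-1)+3w+2+w(w+1)=f(r)-2.\qedhere \]
\end{proof}

\section{Proofs of Theorem~\ref{thm:lower} and Corollary~\ref{cor:classes}}\label{sec:lower}

We recall the argument for treewidth. By the theorem of Seymour and Thomas~\cite{ST}, $G$ has a family of connected subgraphs, any two of which intersect or are adjacent, that cannot be hit by $\tw(G)$ vertices. For $|Z|\le\tw(G)$, let $K(Z)$ be the unique component of $G-Z$ containing a member of this family. Against fewer than $\tw(G)$ cops occupying a set $C$, the robber stays at a vertex $v\in K(C)$. When they move to $C'\subseteq C\cup\{v\}$, he moves to a neighbor in $K(C\cup\{v\})\subseteq K(C')$. Such a neighbor exists because $K(C\cup\{v\})$ is a component of $K(C)-v$. Hence $\ent(G)\ge\tw(G)$.

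The next lemma shows that $L_{2j}$ and $M_{2j}$ have entanglement at least $j$. Together with Theorem~\ref{thm:minor}, it completes the proof of Theorem~\ref{thm:lower}.

\begin{lemma}\label{lem:robber}
Let $H$ be a subgraph of $G$ isomorphic to $L_{2j}$ or $M_{2j}$, and let $x,y$ be its terminals in either order. Suppose that the robber is at $x$, the cops are to move, and $H$ contains no cop. Then he can play inside $H$ either forever, or until a turn of his at which $H$ contains at least $j$ cops and a free path to $y$.
\end{lemma}
\begin{proof}
For $j=0$, the edge $xy$ is a free path at his first turn. Let $j\ge1$. Both graphs have an automorphism exchanging the terminals, so assume $x=s_\eps$ and $y=t_\eps$. Let $H_0$ and $H_1$ be the copies of $L_{2j-2}$ or $M_{2j-2}$ rooted at the nodes $00$ and $11$. We use the following paths.
\[
\begin{array}{c|l|l}
 & \text{in }L_{2j} & \text{in }M_{2j}\\ \hline
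P   & s_\eps\,s_1\,s_{11} & s_\eps\,s_0\,t_0\,s_1\,s_{10}\,t_{10}\,s_{11}\\
P_1 & t_{00}\,t_0\,s_0\,s_\eps\,s_1\,s_{11} & s_{00}\,s_0\,t_0\,s_1\,s_{10}\,t_{10}\,s_{11}\\
Q_1 & t_{11}\,t_1\,t_\eps & t_{11}\,t_1\,t_\eps\\
P_0 & t_{11}\,t_1\,s_1\,s_\eps\,s_0\,s_{00} & t_{11}\,t_1\,s_1\,t_0\,t_{01}\,s_{01}\,t_{00}\\
Q_0 & t_{00}\,t_0\,t_\eps & s_{00}\,s_0\,s_\eps\,t_\eps
\end{array}
\]
Let $x_i$ be the last vertex of $P_i$ and $y_i$ the first vertex of $Q_i$. These are the two terminals of $H_i$. The path $P_i$ leads from $y_{1-i}$ to $x_i$, the path $Q_i$ from $y_i$ to $y$, and the path $P$ from $x$ to $x_1$. All inner vertices lie outside $H_0\cup H_1$. Moreover, $P_i$ is disjoint from $Q_i$, and $P$ is disjoint from $Q_1$.

The robber plays in phases. A phase starts when he arrives at some $x_i$ with no cop in $H_i\cup Q_i$. He reaches the first phase along $P$. During a phase he follows the strategy for $H_i$ given by induction. If the phase ends, then $H_i$ contains at least $j-1$ cops and a free path $F$ to $y_i$, and $Q_i$ is still unoccupied.

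If $H$ now contains at least $j$ cops, he stops, and $F\cup Q_i$ is the required path. Otherwise all cops in $H$ are in $H_i$. Then $F\cup P_{1-i}$ is a free path that meets $H_{1-i}\cup Q_{1-i}$ only in its last vertex. He follows it and starts a new phase.
\end{proof}

To see that both families are needed, we use one more observation.

\begin{lemma}\label{lem:incomparable}
For no tree $T$ is $M_3$ a minor of $T\cart K_2$.
\end{lemma}
\begin{proof}
The two copies of an edge of $T$ form an edge cut, so a cycle $C$ of $T\cart K_2$ uses both or neither. Hence $C$ consists of the two copies of a path $S$ of $T$ and the two edges joining their corresponding ends. A path that meets $C$ exactly in its two ends, and uses no edge of $C$, joins the two copies of one node of $S$. So among any three disjoint such paths there is one whose ends separate, on $C$, the ends of the second from the ends of the third.

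As $M_3$ has maximum degree three, a graph with $M_3$ as a minor contains a subdivision of it. The hexagon $s_0s_{00}t_{00}s_{01}t_{01}t_0$ of $M_3$ has three disjoint paths as above, running around the three neighboring hexagons. The ends of each are consecutive on the hexagon, so they do not separate the remaining ends. This persists in a subdivision, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
By Theorem~\ref{thm:lower}, a class of bounded entanglement excludes $T_h\cart K_2$ and the outerplanar graph $M_h$ for some $h$.

Conversely, suppose that $G$ excludes an outerplanar graph $H$ and $T\cart K_2$, and let $h=\max\{|V(H)|,|V(T)|\}$. The tree $T$ is a minor of $T_h$, so $T\cart K_2$ is a minor of $L_h$. Contracting all edges of $M_h$ except the rungs turns its hexagons into triangles, arranged in a complete binary tree with $h$ levels. The resulting graph contains every triangulated polygon with at most $h$ triangles, and so it contains $H$. Thus $G$ excludes $L_h$ and $M_h$. Since $H$ is planar, $\tw(G)$ is bounded by a polynomial in $h$~\cite{CC}, and Theorem~\ref{thm:main} applies.

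Finally, the graphs $M_h$ exclude $L_2$, which contains a subdivision of $K_{2,3}$, and the graphs $L_h$ exclude $M_3$ by Lemma~\ref{lem:incomparable}. Both families have unbounded entanglement, so neither exclusion suffices alone.
\end{proof}

\section{An example with entanglement quadratic in the pathwidth}\label{sec:example}

It remains to prove the lower bound in Theorem~\ref{thm:pw}. Define $n_1=2$ and $n_j=(j+1)(n_{j-1}+4)$. Let $G_p$ be the Cartesian product of $K_p$ and a path with $n_p$ vertices. It has $p$ \emph{rows}, which are paths, and $n_p$ \emph{columns}, which are cliques. When the vertices are listed column by column, the ends of every edge are at most $p$ positions apart. So $G_p$ has pathwidth at most $p$, and the case $j=p$ of the following lemma shows that $\ent(G_p)\ge\binom{p+1}{2}$.

\begin{lemma}
Let $1\le j\le p$, and let $J$ consist of $n_j$ consecutive columns. Suppose that the robber is in row $1$ of $J$, the cops are to move, and $J$ contains no cop. Then he can play in rows $1,\dots,j$ of $J$ either forever, or until a turn of his at which $J$ contains at least $\binom{j+1}{2}$ cops.
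\end{lemma}
\begin{proof}
For $j=1$ he moves back and forth along an edge of row $1$ until a cop lands on his vertex.

Let $j\ge2$. Split $J$ into $j+1$ \emph{segments}. Each consists of a \emph{core} of $n_{j-1}$ columns and two further columns on either side. Call the two columns adjacent to a core its \emph{margins}.

The robber again plays in phases. A phase starts when he is in row $1$ of a core, with no cop in this core or in row $j$ of its margins. He reaches the first phase by walking along row $1$ to the nearest core. During a phase he follows the strategy for $j-1$ in the core. If the phase ends, the core contains at least $\binom j2$ cops, and row $j$ of the core and its margins is still unoccupied.

If $J$ now contains at least $j$ cops outside this core, he stops, since $\binom j2+j=\binom{j+1}2$. Otherwise one of the other $j$ segments, say $S$, contains no cop, and some row $i\le j$ of $J$ contains no cop outside the current core. The robber steps to row $j$ and follows it to the margin on the side of $S$. There he changes to row $i$ if $i\ne j$, and follows row $i$ to the first column of $S$ that he meets. He then changes to row $1$ if $i\ne1$, and follows row $1$ to the core of $S$. This path is free, meets the core of $S$ only in its last vertex, and avoids row $j$ of the margins of that core. So a new phase starts.
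\end{proof}

\section{Conclusions}

We have shown that outerplanar graphs and products of a tree with an edge are the only obstructions to bounded entanglement of undirected graphs. For a fixed $k$ the description is approximate: we do not determine the exact list of excluded minors for entanglement at most $k$.

By Theorem~\ref{thm:main}, there is a constant $C$ such that entanglement at least $Ck^3$ forces treewidth at least $k$, or $L_k$ or $M_k$ as a minor. The exponent cannot be smaller than $2$. Indeed, contracting the rungs of $L_k$ or $M_k$ gives a graph containing $T_k$, which has pathwidth $\lceil k/2\rceil$. So the graph $G_p$ with $p=\lfloor(k-1)/2\rfloor$ has none of the three outcomes. We ask whether the bound in Theorem~\ref{thm:main} can be improved to $\Oh(\tw(G)\cdot h)$, which would close this gap. It would also be interesting to find the obstructions for directed graphs, where our arguments based on blocks and $2$-connectivity do not apply.

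\end{document}
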